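\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\cH{\mathcal{H}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cD{\mathcal{D}}
\newcommand\cJ{\mathcal{J}}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Sharp $L^p$ estimates for the Coulomb Hamiltonian]{Sharp $L^p$ Estimates for the Bound States and Scattering States of the Coulomb Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $L^p$ size of the spectral resolution of $H_Z=-\Delta-Z|x|^{-1}$ on $\R^d$, $d\ge3$. For the bound states of the hydrogen atom we find the order of the $L^2\to L^p$ norm of every eigenprojection for all $2\le p\le\infty$, with no loss at the two critical exponents. For the continuous spectrum we prove the sharp Stein--Tomas theorem at all energies and for both signs of $Z$. The free restriction estimate holds uniformly in the energy exactly for $\frac{2(d+1)}{d-1}\le p\le\frac{2d}{d-2}$ when $Z>0$, and exactly for $p\ge\frac{2d}{d-2}$ when $Z<0$.
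\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $d\ge3$. The object of this paper is the Coulomb Hamiltonian
\begin{equation*}
H_Z=-\Delta-\frac{Z}{|x|},\qquad Z\in\R,\quad x\in\R^d,
\end{equation*}
defined by its quadratic form on $H^1(\R^d)$. For $Z>0$ and $d=3$ it describes the hydrogen atom. We ask how strongly a state of definite energy can concentrate, as measured by its $L^p$ norms. Throughout, we write
\begin{equation*}
\delta=\delta(p)=\frac12-\frac1p,\qquad p_m=\frac{2m}{m-2},\quad\text{so that}\quad \delta(p_m)=\frac1m .
\end{equation*}

For the free Laplacian the answer is the Stein--Tomas theorem \cite{Tom75,Stein93}. The spectral density $E_0'$ of $-\Delta$ satisfies
\begin{equation}\label{eq:ST}
\|E_0'(k^2)\|_{p'\to p}\le Ck^{2d\delta-2},\qquad p_{d+1}\le p\le\infty,
\end{equation}
and is unbounded for smaller $p$. Kenig, Ruiz and Sogge \cite{KRS87} proved the corresponding resolvent bound for $p_{d+1}\le p\le p_d$. Such estimates have been extended to short-range perturbations, for instance by Ionescu and Schlag \cite{IS06} and by Guillarmou, Hassell and Sikora \cite{GHS13}. The Coulomb potential is outside these classes. Nor can \eqref{eq:ST} be transferred by modified wave operators, which Hoshiya and Taira \cite{HT26} showed to be unbounded on $L^p$ for $p\ne2$. For $Z<0$, the single exponent $p=p_d$ is covered by the endpoint Strichartz estimate of Mizutani \cite{Miz20}.

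For discrete spectra, sharp bounds are known on spheres, by Sogge \cite{Sog88}, and for the harmonic oscillator, by Koch and Tataru \cite{KT05}. The exponent $p_{d+3}$, left open in \cite{KT05}, was settled for the oscillator by Jeong, Lee and Ryu \cite{JLR24} when $d\ge3$ and by Xie and Zhang \cite{XZ26} when $d=2$. For hydrogen, norms of individual separated states \cite{TD16} and semiclassical measures \cite{Lohr26} have been studied. The local estimates of Koch, Tataru and Zworski \cite{KTZ07} apply on compact parts of the rescaled atom away from the nucleus, and carry a logarithm at $p_{d+3}$. They do not reach the nucleus, where the potential and the classical momentum are unbounded. To our knowledge, neither the sharp bounds for hydrogen eigenfunctions nor the Coulomb analogue of \eqref{eq:ST} has been obtained before.

Recently, Gao, Jia and Zhang \cite{GJZ26} proved the sharp dispersive estimate for $H_Z$ with $Z>0$ and $d=3$. Their idea is to treat Hostler's formula \cite{Hos64} as an oscillatory integral whose phase is linear in the charge. In this paper we apply that idea at fixed energy and solve both problems.

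\subsection{Main results}

For $Z>0$ the eigenvalues of $H_Z$ are $-Z^2\lambda^{-2}$, where $\lambda=2N+d-1$ and $N=0,1,2,\dots$. Let $\Pi_N$ be the orthogonal projection onto the corresponding eigenspace.

\begin{theorem}\label{thm:bound}
Let $d\ge3$, $Z>0$ and $2\le p\le\infty$. For every $N\ge0$,
\begin{equation*}
\|\Pi_N\|_{2\to p}\sim Z^{d\delta}\times
\begin{cases}
\lambda^{-\frac{3d+1}{2}\delta}, & 2\le p\le \frac{2(d+3)}{d+1},\\[3pt]
\lambda^{-\frac16-\frac{4d}{3}\delta}, & \frac{2(d+3)}{d+1}\le p\le \frac{2d}{d-2},\\[3pt]
\lambda^{-\frac32}, & \frac{2d}{d-2}\le p\le\infty,
\end{cases}
\end{equation*}
with constants depending only on $d$ and $p$.
\end{theorem}

For every $Z\in\R$ the spectrum in $(0,\infty)$ is absolutely continuous. Let $E_Z'(k^2)$ be the density of the spectral measure with respect to the energy $k^2$.

\begin{theorem}\label{thm:cont}
Let $d\ge3$, $Z\in\R$ and $k>0$. If $\frac{2(d+1)}{d-1}\le p\le\infty$, then
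\begin{equation*}
\|E_Z'(k^2)\|_{p'\to p}\sim k^{2d\delta-2}\times
\begin{cases}
\langle Z/k\rangle^{2(d\delta-1)_+}, & Z\ge0,\\[3pt]
\langle Z/k\rangle^{\frac23(1-d\delta)_+}, & Z\le0,
\end{cases}
\end{equation*}
with constants depending only on $d$ and $p$. If $2\le p<\frac{2(d+1)}{d-1}$, then $E_Z'(k^2)$ is not bounded from $L^{p'}$ to $L^p$.
\end{theorem}

\begin{remark}
For $d=3$ and $Z=1$, every normalized state $\psi$ with principal quantum number $n=N+1$ satisfies $\|\psi\|_3\lesssim n^{-5/6}$ and $\|\psi\|_6+\|\psi\|_\infty\lesssim n^{-3/2}$. The three regimes of Theorem~\ref{thm:bound} come from concentration along a circular orbit, at a point of the turning sphere, and at the nucleus.
\end{remark}

\begin{remark}
By Stone's formula, the Kenig--Ruiz--Sogge inequality fails for the repulsive Coulomb operator whenever $p_{d+1}\le p<p_d$, although all Strichartz estimates hold \cite{Miz20}. The loss comes from the turning sphere $|x|=|Z|/k^2$. Upper bounds for the resolvent, and the case $d=2$, are not treated here.
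\end{remark}

\begin{remark}
Because the charge enters Hostler's phase linearly, it is the spectral parameter of a unitary group. Three observations make this group usable. First, both variables may be confined to one cone, which removes the focusing behind the nucleus. Second, in a suitable variable the second derivative of the phase does not depend on the angle between $x$ and $y$. Third, a cutoff to the set where this derivative is small separates into functions of $x$, $y$ and the time, so its $L^2$ norm is controlled by a Fresnel integral. A decomposition near degenerate stationary points was used for the Mehler kernel in \cite{JLR24}, with a different $L^2$ argument. Our summation over time scales is that of Keel and Tao \cite{KeT98}.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:kernel} expresses the eigenprojections and the spectral density by one oscillatory integral and removes $Z$ and $k$ by scaling. Section~\ref{sec:quasi} proves three weighted quasimode estimates. Section~\ref{sec:upper} deduces the upper bounds in both theorems, and Section~\ref{sec:lower} proves the matching lower bounds.

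\subsection{Notation}

We write $\langle t\rangle=(1+t^2)^{1/2}$ and $t_+=\max(t,0)$. Constants in $\lesssim$ and $\sim$ depend only on $d$, the Lebesgue exponents, and fixed cutoff or test functions. The norm from $L^p$ to $L^q$ is $\|\cdot\|_{p\to q}$. We put $\cH=L^2(\R^d,dx/|x|)$ and $\cD=C_c^\infty(\R^d\setminus\{0\})$, and $\hat\varphi(\tau)=\int e^{-is\tau}\varphi(s)\,ds$. We fix an even function $\chi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$.

A \emph{cone} is a rotation $\Gamma$ of $\{x:x_1>|x|/\sqrt2\}$. Finitely many cones cover $\R^d\setminus\{0\}$, and $x\cdot y\ge0$ for $x,y\in\Gamma$. We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein93} in the following form. If $\phi$ is real and $|\phi''|\ge\kappa$ on an interval $I$, then
\[
\Big|\int_Ie^{i\phi}a\Big|\lesssim\kappa^{-1/2}\big(\|a\|_\infty+\|a'\|_1\big).
\]

\section{The Spectral Resolution}\label{sec:kernel}

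The kernels in this section depend on $x,y$ only through
\begin{equation*}
L=|x|+|y|,\qquad R=\sqrt{2(|x||y|+x\cdot y)} .
\end{equation*}
On a cone we have $R\sim\sqrt{|x||y|}$. Let $\cJ(z)=\int_{\mathbb S^{d-2}}e^{iz\omega_1}\,d\omega$. The standard Bessel asymptotics give, for $z>0$ and $j\ge0$,
\begin{equation}\label{eq:bessel}
z^{\frac{d-2}2}\cJ(z)=\sum_{\iota=\pm1}e^{i\iota z}b_\iota(z),\qquad |z^jb_\iota^{(j)}(z)|\le C_j .
\end{equation}

\subsection{Review of the Hostler kernel}

The equation $H_\lambda u=\mp u$ is the same as $A_\pm u=\lambda u$, where
\begin{equation*}
A_\pm=|x|(-\Delta\pm1).
\end{equation*}
These operators are symmetric in $\cH$. Let $Y_\ell$ be a spherical harmonic of degree $\ell$. On functions $r^{-(d-1)/2}w(r)Y_\ell$ they act in $L^2(dr/r)$ as
\begin{equation*}
r\Big(-\partial_r^2+\frac{m_\ell}{r^2}\pm1\Big),\qquad m_\ell=\Big(\ell+\frac{d-1}2\Big)\Big(\ell+\frac{d-3}2\Big)\ge0 .
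\end{equation*}
Both endpoints are limit point. Indeed, at spectral parameter $0$ there is a solution of size $r^{-\ell-(d-3)/2}$ at $0$, and a solution behaving like $e^r$, respectively $\sin r$, at infinity. Hence $A_\pm$ is essentially self-adjoint on $\cD$, and its domain is the maximal one.

The spectrum of $A_+$ consists of the numbers $\lambda=2N+d-1$. The eigenspace is $\ker(H_\lambda+1)$, and it is spanned by the functions $r^\ell e^{-r}L_{N-\ell}^{(2\ell+d-2)}(2r)Y_\ell$ with $0\le\ell\le N$, where $L_j^{(a)}$ is a Laguerre polynomial. For $\operatorname{Re}s>0$ the kernel of $e^{-sA_+}$ with respect to $dy/|y|$ is
\begin{equation}\label{eq:KM}
c_d(\sinh s)^{1-d}e^{-L\coth s}\cJ(iR/\sinh s),\qquad c_d>0 .
\end{equation}
This is the integrand of Hostler's formula \cite{Hos64,Hos70}. In this form it is Theorem~A of Kobayashi and Mano \cite{KM07}, after the dilation $x\mapsto2x$. Strichartz estimates for operators of this type, in other weighted spaces, are studied in \cite{TT25}.

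Put
\[
S_+(s)=\sin s,\quad I_+=(-\pi/2,\pi/2),\qquad S_-(s)=\sinh s,\quad I_-=\R .
\]

\begin{proposition}\label{prop:kernel}
Let $s\in I_\pm\setminus\{0\}$ and $S=S_\pm(s)$. On compactly supported functions, $e^{-isA_\pm}$ has the following kernel with respect to $dy/|y|$:
\begin{equation}\label{eq:U}
U_\pm(s;x,y)=c_d(iS)^{1-d}e^{iLS'/S}\cJ(R/S).
\end{equation}
\end{proposition}

\begin{proof}
For $A_+$, replace $s$ by $\varepsilon+is$ in \eqref{eq:KM} and let $\varepsilon\downarrow0$.

For $A_-$, let $\operatorname{Re}\alpha>0$ and let $A(\alpha)=|x|(-\alpha^{-1}\Delta+\alpha)$. This is the m-sectorial operator in $\cH$ with the form $\alpha^{-1}\|\nabla u\|_2^2+\alpha\|u\|_2^2$ on $H^1(\R^d)$, which is closed by Hardy's inequality. For $s>0$, the contraction $e^{-sA(\alpha)}$ is holomorphic in $\alpha$. Its kernel is
\begin{equation}\label{eq:alpha}
c_d\,\alpha^{d-1}(\sinh s)^{1-d}e^{-\alpha L\coth s}\cJ(i\alpha R/\sinh s).
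\end{equation}
This follows from \eqref{eq:KM} by dilation if $\alpha>0$, and then by analytic continuation. As $\alpha\to-i$, we have $A(\alpha)\to iA_-$ on the core $\cD$. By the Trotter--Kato theorem, $e^{-sA(\alpha)}\to e^{-isA_-}$ strongly. This proves \eqref{eq:U} for $s>0$, and taking adjoints gives $s<0$.
\end{proof}

Let $x,y$ lie in one cone and let $s\in I_\pm$ be positive. By \eqref{eq:bessel},
\begin{equation}\label{eq:osc}
e^{i\lambda s}U_\pm(s;x,y)=c_di^{1-d}R^{-\frac{d-2}2}S^{-\frac d2}\sum_{\iota=\pm1}e^{i\phi_\iota}b_\iota(R/S),
\end{equation}
where $\phi_\iota=\lambda s+LS'/S+\iota R/S$. In particular, for all $s\in I_\pm\setminus\{0\}$,
\begin{equation}\label{eq:disp}
|U_\pm(s;x,y)|\lesssim|s|^{-\frac d2}(|x||y|)^{-\frac{d-2}4}.
\end{equation}
We use $\xi=1/S$ as the variable of integration. Since $S'/S=\sqrt{\xi^2\mp1}$ and $ds/d\xi=-(\xi\sqrt{\xi^2\mp1})^{-1}$, we find
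\begin{equation}\label{eq:phase}
\partial_\xi\phi_\iota=\frac{L\xi-\lambda/\xi}{\sqrt{\xi^2\mp1}}+\iota R,\qquad
\partial_\xi^2\phi_\iota=\Big(\frac S{S'}\Big)^3G,\qquad G=2\lambda\mp(L+\lambda S^2).
\end{equation}
The function $G$ does not involve $R$.

\subsection{Eigenprojections and the spectral density}

For $\lambda=2N+d-1$, let $\cE_\lambda^+$ be $\lambda/4$ times the orthogonal projection of $L^2(dx)$ onto $\ker(H_\lambda+1)$. On this eigenspace the virial theorem gives $2\|\nabla u\|_2^2=\lambda\|u\|_\cH^2$. Together with the equation, this yields
\begin{equation}\label{eq:virial}
\|u\|_2^2=\tfrac\lambda2\|u\|_\cH^2 .
\end{equation}
Therefore
\begin{equation}\label{eq:E+norm}
\|\cE^+_\lambda\|_{p'\to p}=\tfrac12\sup\big\{\|u\|_p^2:\ A_+u=\lambda u,\ \|u\|_\cH=1\big\}.
\end{equation}

For $\lambda\in\R$, put $\cE_\lambda^-=E_\lambda'(1)$. Let $w_\ell$ be the regular Coulomb wave function. It solves
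\begin{equation}\label{eq:ode}
w''+Qw=0,\qquad Q=1+\frac\lambda r-\frac{m_\ell}{r^2},
\end{equation}
it is a multiple of $r^{\ell+(d-1)/2}(1+O(r))$ at $0$, and it is normalized by $w^2+w'^2\to1$ at infinity. For a finite sum $g=\sum g_\ell$ of spherical harmonics, set
\begin{equation*}
\cF g(r\omega)=r^{-\frac{d-1}2}\sum_\ell w_\ell(r)g_\ell(\omega).
\end{equation*}
The partial-wave diagonalization of $H_\lambda$, see \cite{DR18}, states that
\begin{equation}\label{eq:FF}
\cE_\lambda^-=\pi^{-1}\cF\cF^*,\qquad\text{so that}\qquad \|\cE^-_\lambda\|_{p'\to p}=\pi^{-1}\|\cF\|_{L^2(\mathbb S^{d-1})\to L^p}^2 .
\end{equation}

\begin{proposition}\label{prop:spectral}
For $f,g\in\cD$,
\begin{equation}\label{eq:spect}
\langle\cE_\lambda^\pm f,g\rangle=\frac1{2\pi}\int_{I_\pm}e^{i\lambda s}\big\langle e^{-isA_\pm}|x|f,|x|g\big\rangle_\cH\,ds .
\end{equation}
The integrand is integrable in $s$, and for $s\neq0$ the inner product equals $\iint U_\pm(s;x,y)f(y)\overline{g(x)}\,dy\,dx$.
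\end{proposition}

\begin{proof}
The spectrum of $A_+-\lambda$ lies in $2\mathbb Z$. Hence $\frac1\pi\int_{I_+}e^{-is(A_+-\lambda)}ds$ is the orthogonal projection of $\cH$ onto the eigenspace. Now \eqref{eq:spect} follows from \eqref{eq:virial} and polarization.

For the other sign we argue as in \cite[Section 2]{GJZ26}. For large $\alpha>0$,
\begin{equation*}
\langle(H_\lambda+\alpha^2)^{-1}f,g\rangle=\frac1\alpha\int_0^\infty e^{\lambda s/\alpha}\big\langle e^{-sA(\alpha)}|x|f,|x|g\big\rangle_\cH\,ds .
\end{equation*}
The inner product is $O(e^{-(d-1)s})$, locally uniformly in $\alpha\neq0$ with $\operatorname{Re}\alpha\ge0$. This follows from contractivity for $s\le1$ and from \eqref{eq:alpha} for $s\ge1$. So the identity extends to the connected set $\{\operatorname{Re}\alpha>0,\ \operatorname{Re}(\lambda/\alpha)<d-1\}$. Take $\alpha=\varepsilon\mp i$ and let $\varepsilon\downarrow0$. Then $-\alpha^2\to1\pm i0$, and Stone's formula gives \eqref{eq:spect}.
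\end{proof}

A dilation shows that
\begin{equation*}
\|\Pi_N\|_{2\to p}^2=\frac4\lambda\Big(\frac Z\lambda\Big)^{2d\delta}\|\cE_\lambda^+\|_{p'\to p},\qquad
\|E_Z'(k^2)\|_{p'\to p}=k^{2d\delta-2}\|\cE^-_{Z/k}\|_{p'\to p}.
\end{equation*}
Thus Theorem~\ref{thm:bound} is equivalent to
\begin{equation}\label{eq:goal+}
\|\cE_\lambda^+\|_{p'\to p}\sim\max\big\{\lambda^{1-(d+1)\delta},\ \lambda^{\frac23(1-d\delta)},\ \lambda^{2(d\delta-1)}\big\},\qquad 2\le p\le\infty,
\end{equation}
and the estimate in Theorem~\ref{thm:cont} is equivalent to
\begin{equation}\label{eq:goal-}
\|\cE_\lambda^-\|_{p'\to p}\sim
\begin{cases}
\langle\lambda\rangle^{2(d\delta-1)_+},&\lambda\ge0,\\
\langle\lambda\rangle^{\frac23(1-d\delta)_+},&\lambda\le0,
\end{cases}
\qquad p_{d+1}\le p\le\infty .
\end{equation}

\section{Quasimode estimates for the operators $A_\pm$}\label{sec:quasi}

For $u$ in the domain of $A_\pm$ and $\lambda\in\R$, put
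\[
\|u\|_{\lambda}=\|u\|_\cH+\|(A_\pm-\lambda)u\|_\cH .
\]

\begin{proposition}\label{prop:quasi}
The following estimates hold.
\begin{enumerate}
\item[(a)] For either sign and every $\lambda\in\R$, we have $\|u\|_{p_d}\lesssim\|u\|_\lambda$.
\item[(b)] Take the operator $A_-$, and let $p=p_{d+1}$. Let $r\ge0$ with $r+|\lambda|>0$, and assume that $\lambda\ge0$ or $r\ge4|\lambda|$. Then
\[
\big\||x|^{\frac{d\delta-1}2}u\big\|_{L^p(|x|>r)}\lesssim(r+|\lambda|)^{-\delta/2}\|u\|_\lambda .
\]
\item[(c)] For either sign, $\lambda\ne0$ and $p=p_{d+3}$,
\[
\big\||x|^{\frac{d\delta-1}2}u\big\|_{p}\lesssim|\lambda|^{-\delta/2}\|u\|_\lambda .
\]
\end{enumerate}
\end{proposition}

\subsection{Reduction to dyadic time intervals}

A \emph{bump at scale $\sigma$} is a $C^1$ function $\varphi$ supported in $\{\sigma/4\le|s|\le\sigma\}$ with $|\varphi|\le1$ and $|\varphi'|\le\sigma^{-1}$. The next lemma adapts the endpoint argument of \cite{KeT98} to a fixed energy.

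\begin{lemma}\label{lem:sum}
Let $D$ be self-adjoint on a Hilbert space $\cH$, and let $B:\cH\to L^2(X,\mu)$ have norm at most $1$. Put
\[
T[\varphi]=\int\varphi(s)Be^{-isD}B^*\,ds=B\hat\varphi(D)B^* .
\]
Let $m>2$, $M>0$ and $q_1>p_m$. Suppose that
\begin{equation}\label{eq:hyp}
\|T[\varphi]\|_{q'\to q}\le C_0M^{\delta(q)}\sigma^{1-m\delta(q)}
\end{equation}
for $2\le q\le q_1$ and every bump $\varphi$ at a scale $\sigma\le\frac12$. Then
\[
\|Bu\|_{L^{p_m}(\mu)}\le CM^{\frac1{2m}}\big(\|u\|_\cH+\|Du\|_\cH\big),
\]
where $C$ depends only on $C_0$, $m$ and $q_1$.
\end{lemma}

\begin{proof}
Write $p=p_m$ and $n_\sigma=(M\sigma^{-m})^{1/2}$, and fix $q_0\in(2,p)$. Let $\varphi$ be a bump at scale $\sigma\le\frac18$, and put $\tilde\varphi(s)=\overline{\varphi(-s)}$. Away from $s=0$, the function $\sigma^{-1}\varphi*\tilde\varphi$ is a sum of bounded multiples of bumps at the scales $2^{2-j}\sigma$, $j\ge0$. Since $m\delta(q_0)<1$, the bounds \eqref{eq:hyp} for these bumps are summable. Hence
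\[
\|B\hat\varphi(D)\|_{\cH\to L^{q_0}}^2=\|T[\varphi*\tilde\varphi]\|_{q_0'\to q_0}\lesssim\sigma^2n_\sigma^{2\delta(q_0)} .
\]
Together with duality and \eqref{eq:hyp}, this proves
\begin{equation}\label{eq:offdiag}
\|T[\varphi]\|_{q'\to\tilde q}\lesssim\sigma\,n_\sigma^{\delta(q)+\delta(\tilde q)}
\end{equation}
for $(q,\tilde q)=(2,2)$, $(2,q_0)$, $(q_0,2)$ and $(q_1,q_1)$. By the Riesz--Thorin theorem there is $\varepsilon>0$ such that \eqref{eq:offdiag} holds whenever $|\delta(q)-\frac1m|\le\varepsilon$ and $|\delta(\tilde q)-\frac1m|\le\varepsilon$.

Let $f,g\in L^{p'}\cap L^2$. By \cite[Lemma 5.1]{KeT98}, we can write $f=\sum_{k\in\mathbb Z}a_kf_k$, where $|f_k|\le2^{-k/p'}$, the support of $f_k$ has measure at most $2^k$, and $\|a\|_{\ell^{p'}}\lesssim\|f\|_{p'}$. In particular $\|f_k\|_{q'}\le2^{k(\delta(q)-1/m)}$. Decompose $g=\sum b_lg_l$ in the same way. We have $\sigma n_\sigma^{2/m}=M^{1/m}$. Choosing $\delta(q)$ and $\delta(\tilde q)$ from the two values $\frac1m\pm\varepsilon$ therefore gives
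\[
|\langle T[\varphi]f_k,g_l\rangle|\lesssim M^{\frac1m}\,2^{-\varepsilon|k+\log_2n_\sigma|}\,2^{-\varepsilon|l+\log_2n_\sigma|}.
\]
For $\sigma=2^{-j}$, the numbers $\log_2n_\sigma$ form an arithmetic progression of step $m/2$. Let $\varphi_j$ be bumps at the scales $2^{-j}$, $j\ge3$. The Cauchy--Schwarz inequality, Schur's test and $\ell^{p'}\subset\ell^2$ give
\begin{equation}\label{eq:summed}
\sum_{j\ge3}|\langle T[\varphi_j]f,g\rangle|\lesssim M^{\frac1m}\|a\|_{\ell^2}\|b\|_{\ell^2}\lesssim M^{\frac1m}\|f\|_{p'}\|g\|_{p'} .
\end{equation}

Choose $0\ne\beta_0\in C_c^\infty((-\frac1{16},\frac1{16}))$ with $\hat\beta_0\ge0$, and put $\beta(s)=e^{-|s|}\beta_0(s)$. Then $\hat\beta$ is a positive multiple of $\hat\beta_0*\langle\cdot\rangle^{-2}$, so $\hat\beta(\tau)\gtrsim\langle\tau\rangle^{-2}$. Away from $s=0$, the function $\beta$ is a sum of bounded multiples of bumps $\varphi_j$ as above. By \eqref{eq:summed},
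\[
\|\langle D\rangle^{-1}B^*g\|_\cH^2\lesssim\langle T[\beta]g,g\rangle\lesssim M^{\frac1m}\|g\|_{p'}^2 .
\]
The lemma is the dual form of this inequality.
\end{proof}

It suffices to prove Proposition~\ref{prop:quasi} with the left-hand sides restricted to a cone $\Gamma$. Let $X=\Gamma$ in (a) and (c), and $X=\Gamma\cap\{|x|>r\}$ in (b). We apply Lemma~\ref{lem:sum} with
\[
D=A_\pm-\lambda,\qquad d\mu=|x|^{-d/2}dx,\qquad Bu=|x|^{\frac{d-2}4}u\big|_X .
\]
Then $\|B\|\le1$ and
\[
\|Bu\|_{L^p(\mu)}=\big\||x|^{\frac{d\delta-1}2}u\big\|_{L^p(X,dx)} .
\]
With respect to $\mu$, the kernel of $Be^{-isD}B^*$ is
\[
K(s;x,y)=(|x||y|)^{\frac{d-2}4}e^{i\lambda s}U_\pm(s;x,y).
\]
It remains to verify \eqref{eq:hyp}. By taking adjoints we may assume that $\varphi$ is supported in $s>0$. The spectral theorem gives
\begin{equation}\label{eq:L2}
\|T[\varphi]\|_{2\to2}\le\|\hat\varphi\|_\infty\le\sigma .
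\end{equation}

We shall use the following kernel bound. Fix $x,y\in X$. Let $\vartheta$ have supremum and total variation $O(1)$. Suppose that it is supported in at most two subintervals of $[\sigma/4,\sigma]$, and that $|G|\ge\kappa$ on them. Then
\begin{equation}\label{eq:vdc}
\Big|\int\vartheta(s)K(s;x,y)\,ds\Big|\lesssim\sigma^{-\frac{d-1}2}\kappa^{-\frac12}.
\end{equation}
Indeed, in the variable $\xi\sim\sigma^{-1}$, the amplitude coming from \eqref{eq:osc} has supremum and total variation $O(\sigma^{2-d/2})$. By \eqref{eq:phase} we have $|\partial_\xi^2\phi_\iota|\gtrsim\sigma^3\kappa$. So \eqref{eq:vdc} follows from van der Corput's lemma.

\subsection{The nondegenerate cases}

\begin{proof}[Proof of Proposition~\ref{prop:quasi}(a) and (b)]
By \eqref{eq:disp}, $\|T[\varphi]\|_{1\to\infty}\lesssim\sigma^{1-d/2}$. Interpolation with \eqref{eq:L2} gives \eqref{eq:hyp} with $m=d$ and $M=1$. This proves (a), because $d\delta(p_d)=1$.

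In (b) we have $G=L+2\lambda+\lambda\sinh^2s$, with $L\ge2r$ and $\sinh^2s\le1$. Under either assumption, $G\ge r+|\lambda|$. By \eqref{eq:vdc},
\[
\|T[\varphi]\|_{1\to\infty}\lesssim\sigma^{-\frac{d-1}2}(r+|\lambda|)^{-\frac12}.
\]
Interpolation with \eqref{eq:L2} gives \eqref{eq:hyp} with $m=d+1$ and $M=(r+|\lambda|)^{-1}$.
\end{proof}

\subsection{The contribution of the turning sphere}

In general $G$ can vanish, and \eqref{eq:vdc} deteriorates near its zeros. We compensate for this by a gain in $L^2$.

\begin{proof}[Proof of Proposition~\ref{prop:quasi}(c)]
Put
\[
F=\frac G\lambda=2\mp\Big(\frac{|x|}\lambda+\frac{|y|}\lambda+S(s)^2\Big).
\]
For $\kappa>0$, let $T^\kappa$ be the operator with kernel $\int\varphi(s)\chi(F/\kappa)K(s;x,y)\,ds$. We claim that
\begin{equation}\label{eq:fresnel}
\|T^\kappa\|_{2\to2}\lesssim\kappa^{1/2}.
\end{equation}
Let $M_\zeta$ denote multiplication by $e^{\mp i\zeta|x|/(\lambda\kappa)}$. Fourier inversion of $\chi$ gives
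\[
T^\kappa=\frac1{2\pi}\int\hat\chi(\zeta)e^{2i\zeta/\kappa}\,M_\zeta\,T\big[\varphi e^{\mp i\zeta S^2/\kappa}\big]M_\zeta\,d\zeta .
\]
On $[0,\frac12]$ we have $(S^2)''\ge2\cos1>1$. By the spectral theorem and van der Corput's lemma,
\[
\big\|T\big[\varphi e^{\mp i\zeta S^2/\kappa}\big]\big\|_{2\to2}\le\sup_{\tau\in\R}\Big|\int\varphi(s)e^{-is\tau\mp i\zeta S(s)^2/\kappa}ds\Big|\lesssim\Big(\frac\kappa{|\zeta|}\Big)^{1/2}.
\]
Since $|\zeta|^{-1/2}\hat\chi(\zeta)$ is integrable, \eqref{eq:fresnel} follows.

Let $\kappa_j=2^{-j}\sigma^2$. Define $T_0=T[\varphi]-T^{\kappa_0}$, and $T_j=T^{\kappa_{j-1}}-T^{\kappa_j}$ for $j\ge1$. By \eqref{eq:L2} and \eqref{eq:fresnel},
\[
T[\varphi]=\sum_{j\ge0}T_j,\qquad\|T_j\|_{2\to2}\lesssim\kappa_j^{1/2}.
\]
On the support of the cutoff in $T_j$ we have $|G|\ge|\lambda|\kappa_j$. As $F$ is monotone in $s$, this cutoff has bounded variation, and the set $\{|F|\ge\kappa_j\}$ consists of at most two intervals. Thus \eqref{eq:vdc} gives
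\[
\|T_j\|_{1\to\infty}\lesssim\sigma^{-\frac{d-1}2}(|\lambda|\kappa_j)^{-\frac12}.
\]
Interpolating and summing, we obtain for $\delta=\delta(q)\le\frac15$
\[
\|T[\varphi]\|_{q'\to q}\lesssim|\lambda|^{-\delta}\sigma^{-(d-1)\delta}\sum_{j\ge0}\kappa_j^{\frac12-2\delta}\lesssim|\lambda|^{-\delta}\sigma^{1-(d+3)\delta}.
\]
Since $\frac1{d+3}<\frac15$, this is \eqref{eq:hyp} with $m=d+3$ and $M=|\lambda|^{-1}$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We need one elliptic estimate. Let $u\in H^1_{\rm loc}$ solve $-\Delta u=Wu$ with $W=\lambda|x|^{-1}\mp1$. Suppose that $W\le C(\tau^{-2}+\tau^{-1}|x|^{-1})$ on the ball $B(x_0,\tau)$. Then
\begin{equation}\label{eq:moser}
|u(x_0)|\lesssim\tau^{-d/p}\|u\|_{L^p(B(x_0,\tau))},\qquad p\ge2 .
\end{equation}
To see this, scale to $\tau=1$. By Kato's inequality, $|u|$ is a subsolution for a potential that is bounded in $L^{2d/3}$ on the unit ball. Since $2d/3>d/2$, Moser's local boundedness theorem \cite[Theorem 4.1]{HL11} applies.

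The radius $\tau=\langle\lambda\rangle^{-1}$ is always admissible in \eqref{eq:moser}. The radius $\tau=1$ is admissible if $\lambda\le1$ or if $|x_0|\ge1+|\lambda|$.

\subsection{Bound states}

\begin{proof}[Proof of the upper bound in \eqref{eq:goal+}]
Let $A_+u=\lambda u$ and $\|u\|_\cH=1$, so that $\|u\|_\lambda=1$. The exponent of $\lambda$ in \eqref{eq:goal+} is piecewise linear in $\delta$, with corners at $\frac1{d+3}$ and $\frac1d$. By \eqref{eq:E+norm} and H\"older's inequality, it suffices to show that
\[
\|u\|_2\lesssim\lambda^{\frac12},\qquad\|u\|_{p_{d+3}}\lesssim\lambda^{\frac1{d+3}},\qquad\|u\|_{p_d}\lesssim1,\qquad\|u\|_\infty\lesssim\lambda^{\frac{d-2}2}.
\]
The first bound is \eqref{eq:virial}, and the third is Proposition~\ref{prop:quasi}(a). The fourth follows from the third and \eqref{eq:moser}.

For the second, let $p=p_{d+3}$. The weight in Proposition~\ref{prop:quasi}(c) is a negative power of $|x|$, so
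\[
\|u\|_{L^p(|x|\le4\lambda)}\lesssim\lambda^{\frac{1-d\delta}2-\frac\delta2}=\lambda^{\frac1{d+3}} .
\]
Let $\psi=1-\chi(|x|/2\lambda)$. On its support, $1-\lambda/|x|\ge\frac12$. Testing the equation with $\psi^2\bar u$ gives
\[
\|\nabla(\psi u)\|_2^2+\tfrac12\|\psi u\|_2^2\le\|u\nabla\psi\|_2^2\lesssim\lambda^{-1}.
\]
Sobolev's inequality now yields $\|u\|_{L^p(|x|\ge4\lambda)}\lesssim\lambda^{-1/2}$.
\end{proof}

\subsection{A Morawetz bound for scattering states}

For the rest of this section, $\lambda\in\R$ and $u=\cF g$, where $g$ is a finite sum of spherical harmonics with $\|g\|_2=1$. The next lemma is a radial version of the Morrey--Campanato estimates of Perthame and Vega \cite{PV99}.

\begin{lemma}\label{lem:morawetz}
For every $\rho>0$,
\[
\int_{|x|\le\rho}\Big(2+\frac{|\lambda|}{|x|}\Big)|u|^2\,dx\le6\rho+2|\lambda| .
\]
\end{lemma}

\begin{proof}
By orthogonality it suffices to bound
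\[
\Phi(\rho)=\int_0^\rho\Big(2+\frac{|\lambda|}r\Big)w^2\,dr
\]
for each $w=w_\ell$. Put $e=w'^2+Qw^2$. By \eqref{eq:ode},
\[
e'=Q'w^2,\qquad(re-ww')'=\Big(2+\frac\lambda r\Big)w^2 .
\]
Moreover $e(\infty)=1$ and $e(0+)\ge0$, and $re-ww'$ vanishes at $0$.

Suppose $\lambda\ge0$, and let $Q_0=1+\lambda/r$. Then
\[
\Big(\frac e{Q_0}\Big)'=\Big(\frac1{Q_0}\Big)'w'^2-\Big(\frac{m_\ell}{r^2Q_0}\Big)'w^2\ge0 .
\]
Hence $e\le Q_0$, and $\Phi(r)\le r+\lambda-ww'$.

Suppose $\lambda\le0$. Then $Q'\ge|\lambda|r^{-2}$, so $e\le1$ and $|\lambda|\int_0^\infty w^2r^{-2}dr\le1$. Hence
\[
\Phi(r)=re-ww'+2|\lambda|\int_0^r\frac{w^2}t\,dt\le3r-ww' .
\]

In both cases $\Phi(r)\le3r+|\lambda|-\frac12(w^2)'$. Integrate over $0<r<2\rho$. Since $\Phi$ is nonnegative and increasing, we get $\rho\,\Phi(\rho)\le6\rho^2+2|\lambda|\rho$.
\end{proof}

Let $r_0=C_1\langle\lambda\rangle$, where $C_1\ge16$ is a large constant fixed in Lemma~\ref{lem:far}. For $r\ge r_0$, define
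\[
v_r=\big(\chi(|x|/2r)-\chi(2|x|/r)\big)u,\qquad v=\chi(|x|/2r_0)u .
\]
We claim that, for the operator $A_-$,
\begin{equation}\label{eq:cut}
\|v_r\|_\lambda\lesssim1,\qquad\|v\|_\lambda\lesssim1 .
\end{equation}
The bounds for $\|v_r\|_\cH$ and $\|v\|_\cH$ follow from Lemma~\ref{lem:morawetz}. For $v$ with $|\lambda|\le1$ one uses \eqref{eq:moser} as well. For a cutoff $\psi$ we have
\[
(A_--\lambda)(\psi u)=-|x|(2\nabla\psi\cdot\nabla u+u\Delta\psi).
\]
The right side is supported where $|x|\sim r$, respectively $|x|\sim r_0$, and the potential is bounded there. By Caccioppoli's inequality and Lemma~\ref{lem:morawetz}, its squared norm in $\cH$ is $O\big(r^{-1}\int_{|x|\le8r}|u|^2\big)=O(1)$, with $r=r_0$ in the case of $v$. This proves \eqref{eq:cut}.

\subsection{Exterior contribution}

Fix a cone $\Gamma$. For $r=2^jr_0$, $j\ge0$, put $\Gamma_r=\Gamma\cap\{r\le|x|<2r\}$. Lemma~\ref{lem:morawetz}, and Proposition~\ref{prop:quasi}(b) applied to $v_r$, give
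\begin{equation}\label{eq:annulus}
\|u\|_{L^2(\Gamma_r)}\lesssim r^{1/2},\qquad\|u\|_{L^{p_{d+1}}(\Gamma_r)}\lesssim1 .
\end{equation}
To sum the second bound over $r$, we estimate the interaction of distant annuli.

\begin{lemma}\label{lem:far}
There are constants $C_1,C_2$ such that, for $r'\ge r_0$ and $r\ge C_2r'$,
\[
\|1_{\Gamma_r}\cE_\lambda^-1_{\Gamma_{r'}}\|_{1\to\infty}\lesssim r^{-\frac{d-1}2}.
\]
\end{lemma}

\begin{proof}
Let $x\in\Gamma_r$ and $y\in\Gamma_{r'}$, and put $\gamma_0=R/L$. Then
\[
L\sim r,\qquad L\gamma_0^2=R^2/L\sim r'\ge C_1\langle\lambda\rangle .
\]
For large $C_2$ we have $\gamma_0\le\frac1{64}$. In \eqref{eq:spect}, negative $s$ contribute the complex conjugate of the kernel coming from positive $s$. For $s>0$ we use \eqref{eq:osc} and a smooth dyadic partition of unity in $\xi=1/\sinh s$. It then suffices to prove
\begin{equation}\label{eq:Isum}
\sum_{\gamma\in2^{\mathbb Z}}|I_\gamma|\lesssim\gamma_0^{\frac d2-1}L^{-\frac12},\qquad I_\gamma=\int a_\gamma(\xi)e^{i\phi_\iota}\,d\xi,
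\end{equation}
where $a_\gamma$ is supported in $[\gamma/4,\gamma]$ and $|\partial_\xi^ja_\gamma|\lesssim_j\gamma^{d/2-1-j}$. Indeed, multiplying the right side of \eqref{eq:Isum} by $R^{-(d-2)/2}$ gives $L^{-(d-1)/2}$.

Suppose first that $\gamma\ge64\gamma_0$. For large $C_1$ we have $|\lambda|/\xi\le L\xi/2$. Also $L\xi/\sqrt{\xi^2+1}\ge8R$. By \eqref{eq:phase},
\[
|\partial_\xi\phi_\iota|\sim L\min(\gamma,1),\qquad|\partial_\xi^{j+1}\phi_\iota|\lesssim_jL\min(\gamma,1)\gamma^{-j}.
\]
Integrating by parts $d$ times gives
\[
|I_\gamma|\lesssim\gamma^{d/2}\big(L\gamma\min(\gamma,1)\big)^{-d}.
\]
The sum over these $\gamma$ is $O(\gamma_0^{d/2}(L\gamma_0^2)^{-d})$. This is within \eqref{eq:Isum}, since $L\gamma_0^2\gtrsim1$.

Now let $\gamma<64\gamma_0$, so that $\xi\le1$. We claim that
\begin{equation}\label{eq:Igamma}
|I_\gamma|\lesssim\gamma^{\frac d2-1}L^{-\frac12}.
\end{equation}
Here $G=L+2\lambda+\lambda\xi^{-2}$, and $2|\lambda|\le L/4$. If $|\lambda|\gamma^{-2}\notin[L/64,2L]$, then $|G|\ge L/2$, and van der Corput's lemma gives \eqref{eq:Igamma}. Otherwise
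\[
L\xi+|\lambda|/\xi\lesssim(L|\lambda|)^{1/2}\lesssim C_1^{-1/2}R .
\]
For large $C_1$ it follows that $|\partial_\xi\phi_\iota|\sim R$ and $|\partial_\xi^2\phi_\iota|\lesssim L\lesssim R/\gamma$. One integration by parts gives $|I_\gamma|\lesssim\gamma^{d/2-1}R^{-1}$. This implies \eqref{eq:Igamma}, because $R^2\gtrsim L$. Since $d\ge3$, summing \eqref{eq:Igamma} over $\gamma<64\gamma_0$ completes the proof of \eqref{eq:Isum}.
\end{proof}

Let $p=p_{d+1}$. We claim that for $r\ge r'\ge r_0$,
\begin{equation}\label{eq:schur}
\|1_{\Gamma_r}\cE_\lambda^-1_{\Gamma_{r'}}\|_{p'\to p}\lesssim(r'/r)^{1/p}.
\end{equation}
If $r<C_2r'$, this follows from \eqref{eq:FF} and the second bound in \eqref{eq:annulus}. If $r\ge C_2r'$, the first bound in \eqref{eq:annulus} shows that the $L^2$ norm of the operator is $O((rr')^{1/2})$. Interpolation with Lemma~\ref{lem:far} gives the bound $(rr')^{1/p}r^{-(d-1)\delta}$. This is \eqref{eq:schur}, because $(d-1)\delta=2/p$.

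By \eqref{eq:schur}, its adjoint, Schur's test and $\ell^{p'}\subset\ell^2$, the operator $\cE_\lambda^-$ is uniformly bounded from $L^{p'}$ to $L^p$ on $\Gamma\cap\{|x|\ge r_0\}$. By \eqref{eq:FF}, $\|u\|_{L^p(\Gamma\cap\{|x|\ge r_0\})}\lesssim1$. We sum over finitely many cones and then apply \eqref{eq:moser} with $\tau=1$. This gives
\begin{equation}\label{eq:ext}
\|u\|_{L^p(|x|\ge2r_0)}\lesssim1,\qquad p_{d+1}\le p\le\infty .
\end{equation}

\subsection{Interior contribution}

\begin{proof}[Proof of the upper bound in \eqref{eq:goal-}]
On $\Omega=\{|x|\le2r_0\}$ we have $u=v$. Proposition~\ref{prop:quasi}(a), \eqref{eq:cut} and \eqref{eq:ext} give $\|u\|_{p_d}\lesssim1$ on all of $\R^d$. By \eqref{eq:moser}, $\|u\|_\infty\lesssim\langle\lambda\rangle^{(d-2)/2}$ if $\lambda\ge0$, and $\|u\|_\infty\lesssim1$ if $\lambda\le0$. By H\"older's inequality and \eqref{eq:FF}, this settles the range $p\ge p_d$.

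Let $p_{d+1}\le p\le p_d$. By \eqref{eq:ext}, only $\Omega$ remains. If $|\lambda|\le1$, H\"older's inequality gives $\|u\|_{L^p(\Omega)}\lesssim1$.

If $\lambda\ge1$, we apply Proposition~\ref{prop:quasi}(b) to $v$ with $r=0$. With $\delta=\frac1{d+1}$ this gives
\[
\|u\|_{L^{p_{d+1}}(\Omega)}\lesssim\lambda^{\frac{1-d\delta}2-\frac\delta2}=1 .
\]
Interpolation with $p_d$ gives $\|u\|_{L^p(\Omega)}\lesssim1$.

If $\lambda\le-1$, Proposition~\ref{prop:quasi}(c) gives $\|u\|_{L^{p_{d+3}}(\Omega)}\lesssim|\lambda|^{1/(d+3)}$ in the same way. The function $(1-d\delta)/3$ equals $\frac1{d+3}$ at $p_{d+3}$ and vanishes at $p_d$. Interpolation therefore gives $\|u\|_{L^p(\Omega)}\lesssim|\lambda|^{(1-d\delta)/3}$. In each case \eqref{eq:FF} yields the required bound.
\end{proof}

\section{Lower bounds and sharpness}\label{sec:lower}

Each power of $\lambda$ in \eqref{eq:goal+} and \eqref{eq:goal-} is produced by a different part of space. We treat infinity and the turning sphere together, by magnifying \eqref{eq:spect} around a distant point.

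\begin{lemma}\label{lem:blowup}
Fix a sign and a sequence $\lambda_j$ of values for which $\cE^\pm_{\lambda_j}$ is defined. Let $\eta_j\ge1$ and $a_j/\eta_j^2\to\infty$. Suppose that
\[
W_j(z)=\eta_j^2\Big(\pm1-\frac{\lambda_j}{|a_je_1+\eta_jz|}\Big)
\]
converges locally uniformly to an affine function $W$. Then, for $0\neq f\in C_c^\infty(\R^d)$,
\[
\liminf_{j\to\infty}\eta_j^{2d\delta-2}\|\cE_{\lambda_j}^\pm\|_{p'\to p}\ge\frac{\mathcal Q_W(f)}{\|f\|_{p'}^2},
\]
where
\[
\mathcal Q_W(f)=\frac1{2\pi}\int_\R\langle e^{-it(-\Delta+W)}f,f\rangle\,dt .
\]
\end{lemma}

\begin{proof}
Write $x=a_je_1+\eta_jz$, $f_j(x)=f(z)$ and $\omega_j=(|x|/a_j)^{1/2}$. The map $h\mapsto\eta_j^{-d/2}|x|^{1/2}h(z)$ is unitary from $L^2(dz)$ onto $\cH$. It transforms $\eta_j^2a_j^{-1}(A_\pm-\lambda_j)$ into
\[
D_j=\omega_j(-\Delta_z+W_j)\omega_j .
\]
Substituting $s=t\eta_j^2/a_j$ in \eqref{eq:spect}, we get
\[
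\eta_j^{-d-2}\langle\cE_{\lambda_j}^\pm f_j,f_j\rangle=\frac1{2\pi}\int_{a_j\eta_j^{-2}I_\pm}\langle e^{-itD_j}\omega_jf,\omega_jf\rangle\,dt .
\]
We have $\omega_j\to1$ in $C^\infty_{\rm loc}$. Hence $D_j\to-\Delta+W$ on $C_c^\infty(\R^d)$, which is a core for $-\Delta+W$. So the unitary groups converge strongly. For large $j$ the function $f_j$ is supported in a cone. By unitarity and \eqref{eq:disp}, the integrand is then $O(\min(1,|t|^{-d/2}))$, which is integrable. By dominated convergence, the right side tends to $\mathcal Q_W(f)$. Finally, $\|f_j\|_{p'}^2=\eta_j^{d+2d\delta}\|f\|_{p'}^2$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $2\le p\le\infty$.
\begin{enumerate}
\item[(i)] $\|\cE_\lambda^-\|_{p'\to p}\ge\|\cE_0^-\|_{p'\to p}$ for every $\lambda\in\R$.
\item[(ii)] $\|\cE^+_\lambda\|_{p'\to p}\gtrsim\lambda^{\frac23(1-d\delta)}$ for large $\lambda$, and $\|\cE^-_\lambda\|_{p'\to p}\gtrsim|\lambda|^{\frac23(1-d\delta)}$ for large $-\lambda$.
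\item[(iii)] $\|\cE_\lambda^\pm\|_{p'\to p}\gtrsim\lambda^{2(d\delta-1)}$ for $\lambda\ge1$.
\item[(iv)] $\|\cE_\lambda^+\|_{p'\to p}\gtrsim\lambda^{1-(d+1)\delta}$ if $p<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Lemma~\ref{lem:blowup} with the minus sign, $\lambda_j=\lambda$, $\eta_j=1$ and $a_j\to\infty$. Then $W=-1$ and $\mathcal Q_W(f)=\langle\cE_0^-f,f\rangle$. Since $\cE_0^-$ is nonnegative, the supremum of $\mathcal Q_W(f)/\|f\|_{p'}^2$ is its norm.

(ii) Take any sequence with $\pm\lambda_j\to+\infty$, and put $a_j=|\lambda_j|$ and $\eta_j=|\lambda_j|^{1/3}$. Then $W=\pm z_1$. The number $\mathcal Q_W(f)$ is the value at energy $0$ of the spectral density of $f$ for $-\Delta\pm z_1$. This density is continuous and has integral $\|f\|_2^2$. Translating $f$ in $z_1$ translates the density. So $\mathcal Q_W(f)>0$ for some $f$, and Lemma~\ref{lem:blowup} gives (ii).

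(iii) We use radial solutions. For $A_+$, take $u=e^{-r}L_N^{(d-2)}(2r)$. Then
\[
u(0)=\binom{N+d-2}N\sim\lambda^{d-2},\qquad\|u\|_\cH^2\sim\frac{\Gamma(N+d-1)}{N!}\sim\lambda^{d-2}.
\]
After normalization in $\cH$, we have $|u(0)|^2\sim\lambda^{d-2}$. For $A_-$, take $u=\cF g$ with $g$ a normalized constant. The normalization of the regular Coulomb function \cite[\S33.2]{DLMF} and Stirling's formula give
\[
|u(0)|^2\sim e^{\pi\lambda/2}\Big|\Gamma\Big(\frac{d-1}2-\frac{i\lambda}2\Big)\Big|^2\sim\lambda^{d-2}.
\]
In both cases
\[
u(r)=u(0)-\int_0^rt^{1-d}\int_0^t\tau^{d-1}\Big(\frac\lambda\tau\mp1\Big)u(\tau)\,d\tau\,dt .
\]
Thus $|u(r)-u(0)|\lesssim\lambda r\sup_{[0,r]}|u|$ for $r\le1$. It follows that $|u|\ge\frac12|u(0)|$ on a ball of radius comparable to $\lambda^{-1}$. Therefore $\|u\|_p^2\gtrsim\lambda^{d-2-2d/p}=\lambda^{2(d\delta-1)}$, and we conclude by \eqref{eq:E+norm} and \eqref{eq:FF}.

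(iv) The circular state $u=(x_1+ix_2)^Ne^{-|x|}$ satisfies $A_+u=\lambda u$. For $N\ge1$, Stirling's formula gives
\[
\|u\|_p^p=\frac{\Gamma(pN+d)}{p^{pN+d}}\int_{\mathbb S^{d-1}}|\omega_1+i\omega_2|^{pN}d\omega\sim\Big(\frac Ne\Big)^{pN}N^{d-\frac12}N^{-\frac{d-2}2}.
\]
Hence $\|u\|_p^2\sim\lambda^{-(d+1)\delta}\|u\|_2^2$. This also holds trivially for $N=0$. Now (iv) follows from \eqref{eq:virial} and \eqref{eq:E+norm}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bound} and~\ref{thm:cont}]
The upper bounds in \eqref{eq:goal+} and \eqref{eq:goal-} were proved in Section~\ref{sec:upper}.

Parts (ii), (iii) and (iv) of Proposition~\ref{prop:lower} give the lower bound in \eqref{eq:goal+} for large $N$. For the finitely many other $N$ it holds because $\cE_\lambda^+\neq0$.

Part (i) gives $\|\cE_\lambda^-\|_{p'\to p}\gtrsim1$ for all $\lambda$. With (ii) and (iii), this is the lower bound in \eqref{eq:goal-}. Finally, $\cE_0^-$ is unbounded from $L^{p'}$ to $L^p$ for $p<p_{d+1}$, by Knapp's example \cite{Tom75}. By (i), the same is true of every $\cE_\lambda^-$.
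\end{proof}

\end{document}
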